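\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}\def\T{\mathbb T}
\def\O{\mathcal O}\def\cN{\mathcal N}\def\cG{\mathcal G}
\def\cK{\mathcal K}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\fa{\mathfrak a}\def\fc{\mathfrak c}\def\fd{\mathfrak d}
\def\fl{\mathfrak l}\def\fm{\mathfrak m}\def\fn{\mathfrak n}
\def\fN{\mathfrak N}\def\fp{\mathfrak p}
\def\sha{\mathrm{Sha}}\def\tors{\mathrm{tors}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Pf}{Pf}
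\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Root numbers and Heegner systems over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Shafarevich--Tate conjecture, an elliptic curve with root number
$-1$ has odd rank. We show that for any quadratic extension $M/K$ of number
fields the same conjecture gives a stronger conclusion: if $E/K$ has root
number $-1$ over $M$, then it has points over the ring class fields of $M$
that satisfy the norm relations of Heegner points and generate a group of
infinite rank. Apart from a restriction on the conductors, this was
conjectured by Darmon. We also construct such systems on every abelian
variety over $K$ of odd rank over $M$. The points come from Pfaffians of
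Selmer complexes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. Its root number
$w(E/K)=\pm1$ is a product of local signs, yet the Birch--Swinnerton-Dyer
conjecture predicts that it detects rational points. T.~and V.~Dokchitser
deduced this from the finiteness of the Tate--Shafarevich group:

\begin{theorem}[\cite{DD} Thm.~1.2]\label{parity}
If the $2$- and $3$-primary parts of $\sha(E/K(E[2]))$ are finite, then
$(-1)^{\rk E/K}=w(E/K)$.
\end{theorem}

So the sign $-1$ produces a point of infinite order. For $E/\Q$ and an
imaginary quadratic field satisfying the Heegner hypothesis, it comes with
much more: there are points over all the ring class fields, tied together by
norm relations. Darmon (\cite{Dar} Ch.~3) conjectured that the sign alone
forces such a system to exist, whatever the quadratic extension. Our aim is
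to strengthen the conclusion of Theorem \ref{parity} in this way, over all
number fields.

Let $M/K$ be a quadratic extension with character $\eta$, and $A/K$ an abelian
variety of dimension $g$. Let $S_0$ consist of the places of $K$ that are
infinite, bad for $A$, or ramified in $M$. Let $\cN$ be the set of ideals of
$\O_K$ that are prime to $S_0$ and squarefree, except that for $g=1$ we allow
arbitrary powers of ordinary primes. For $\fn\in\cN$ the ring class field
$H_\fn$ has Galois group
$$
  G_\fn=\Gal(H_\fn/M)=\Pic(\O_K+\fn\O_M)/\Pic(\O_K).
$$
For a prime $\fl\notin S_0$ of norm $q$, write the eigenvalues of Frobenius on
$A$ as $\alpha_i,q/\alpha_i$ $(1\le i\le g)$, and put
$$
  h_\fl(X)=\prod\nolimits_i(\alpha_i+q/\alpha_i-X)\in\Z[X].
$$
For an elliptic curve this is $a_\fl-X$. Put
$t_\fl=\Frob_\lambda+\Frob_\lambda^{-1}$ if $\fl=\lambda\bar\lambda$ splits in
$M$, and $t_\fl=0$ if it is inert. Let $\varphi$ be the multiplicative
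function with $\varphi(\fl^j)=q^{j-1}(q-\eta(\fl))$. For $\fd|\fn$, the number
$$
  u(\fn,\fd)=\frac{\varphi(\fn)}{\varphi(\fd)\,[H_\fn:H_\fd]}
$$
is an integer by class field theory. It is $1$ when $M$ is an imaginary
quadratic field with units $\pm1$.

\begin{definition}
A \emph{Heegner system} on $A$ is a family of points $P_\fn\in A(H_\fn)$,
$\fn\in\cN$, such that whenever $\fn\fl\in\cN$,
\begin{align}
 \Tr_{H_{\fn\fl}/H_\fn}P_{\fn\fl}&=h_\fl(t_\fl)P_\fn
   &&\text{if }\fl\nmid\fn,\tag{H1}\\
 \Tr_{H_{\fn\fl}/H_\fn}P_{\fn\fl}&=a_\fl P_\fn-u(\fn,\fn/\fl)P_{\fn/\fl}
   &&\text{if }\fl\mid\fn.\tag{H2}
\end{align}
\end{definition}

\begin{theorem}[=Thm.~\ref{main}]\label{imain}
Let $E/K$ be an elliptic curve and $M/K$ a quadratic extension. Suppose
$\sha(E)$ is finite over $M(E[2])$ and over every $H_\fn$. If $w(E/M)=-1$,
then $E$ has a Heegner system whose points generate a group of infinite rank.
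\end{theorem}

\begin{theorem}[=Thm.~\ref{abelian}]\label{iabelian}
Let $A/K$ be any abelian variety with $\sha(A/H_\fn)$ finite for all $\fn$.
If $\rk A/M$ is odd, then $A$ has a Heegner system whose points generate a
group of infinite rank.
\end{theorem}

Both rest on a more precise statement. For a character $\chi$ of some $G_\fn$,
of conductor $\fc$, let $r(\chi)$ be its multiplicity in
$A(H_\fc)\otimes\bar\Q$, and set
$P_\chi=\sum_{\gamma\in G_\fc}\chi(\gamma)^{-1}\gamma P_\fc$.

\begin{theorem}[see Thm.~\ref{exact}]\label{iexact}
If $\sha(A/H_\fn)$ is finite for all $\fn$, then $A$ has a Heegner system
such that, for every $\chi$,
$$
  P_\chi\ne0\quad\Longleftrightarrow\quad r(\chi)=1.
$$
\end{theorem}

\noindent
This is the behaviour that the Gross--Zagier formula and the
Birch--Swinnerton-Dyer conjecture predict for classical Heegner points.

\subsection{The method}

Fix a prime $p$. Over the $p$-adic group ring of $G_\fn$, the Selmer complex
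of $A$ has two terms and carries an alternating form. The Pfaffians of this
form give cohomology classes (\S\ref{spf}, \S\ref{ssel}). Changing the local
condition at $\fl$ multiplies them by half of an Euler factor, which leads to
(H1) and (H2) (\S\ref{snorm}). We do not require the form to be perfect, and
this is what lets us include $p=2$ and primes of bad reduction.

The classes lie in $A(H_\fn)\otimes\bar\Z_p$. At a fixed level, finiteness of
$\sha$ makes them primitive for almost all $p$, and a Mittag-Leffler argument
then yields actual points (\S\ref{sglue}). Finally, if the rank over $M$ is
odd there are infinitely many characters of multiplicity one
(\S\ref{schar}). Theorem \ref{parity} is used only at the last step, to pass
from the root number to odd rank (\S\ref{smain}).

\subsection{Earlier work and remaining cases}

For modular curves $E$ over a totally real field $K$ and totally imaginary
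$M$, Heegner systems come from Shimura curves; see \cite{CV} for their
non-triviality. For other $M$ there are the conjectural Stark--Heegner points
\cite{Dar}. Theorem \ref{parity} has been extended to semistable principally
polarised abelian surfaces \cite{DM,Geh}, so under the Shafarevich--Tate
conjecture Theorem \ref{iabelian} applies to these when $w(A/M)=-1$.

Gehrunger \cite{Geh} reports recent proofs by OpenAI of the finiteness of
$\sha$ and of a rank formula. We use neither and keep finiteness as a
hypothesis; granting it, our theorems are unconditional. Note that (H1) and
(H2) are integral relations, about which a formula for ranks says nothing.

Several ideas below are borrowed. Selmer complexes and their duality are due
to Nekov\'a\v r \cite{Nek}, and their description by skew-Hermitian matrices to
Mazur and Rubin \cite{MR1}; see also Howard \cite{How}. Burns and Sano
\cite{BS} build $p$-adic Euler systems from determinants of complexes, and
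Kataoka and Sano \cite{KS} relate systems of rank two to Heegner points. Our
formula for Pfaffians imitates \cite{MQ}, the quadratic refinement at $2$ is in
the spirit of \cite{PR}, Lemma \ref{convert} reverses the regularisation of
Heegner points in \cite{BD}, and \S\ref{schar} adapts the twisting method of
\cite{MR2}.

We fall short of Darmon's conjecture in one respect: it allows all conductors
prime to the bad primes, whereas $\cN$ omits primes ramified in $M$ and squares
of supersingular primes. At the latter the tower can be wildly ramified, and
we have no suitable local condition. Our systems also depend on choices, and
we do not identify them with Stark--Heegner points.

\subsection{Notation}\leavevmode

\smallskip\noindent
\begin{tabular}{ll}
$H_\infty$, $G_\infty$ & the union of the $H_\fn$, and $\Gal(H_\infty/M)$.\\
$\tau$ & a fixed element of $\Gal(H_\infty/K)\setminus G_\infty$;\\
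 & it has order $2$ and acts on $G_\infty$ by inversion.\\
$\bar A(H)$ & $A(H)/\tors$.\\
$\Gamma_v$, $I_v$ & the absolute Galois group of $K_v$ and its inertia group.\\
$C(\Gamma,N)$ & the complex of continuous cochains.\\
$H^1_f$ & the Bloch--Kato subspace.
\end{tabular}

\smallskip\noindent
For local and global duality and Euler characteristics we refer to \cite{Nek}.

\section{Pfaffians of two-term complexes}\label{spf}

This section contains the linear algebra. Let $\Lambda$ be a noetherian local
ring; finite products of such rings are treated factor by factor. A
\emph{two-term complex} is a map $d:Q\to R$ of finite free modules, placed in
degrees $1$ and $2$.

\begin{definition}
A \emph{form} on it is a bilinear map $\mu:Q\times R\to\Lambda$ with
$\mu(x,dx)=0$ for all $x$. Two forms are \emph{equivalent} if they differ by
$b(dx,z)$ for an alternating form $b$ on $R$.
\end{definition}

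Forms pull back along chain maps, and homotopic maps give equivalent forms.
Indeed, replacing $(f_1,f_2)$ by $(f_1+sd,f_2+ds)$ changes the pull-back by
$b(dx,z)$, where
$b(z',z)=\mu(sz',f_2z)-\mu(sz,f_2z')+\mu(sz',dsz)$.

Let $a\in\bigwedge^2Q^*$ be the alternating form $a(x,y)=\mu(x,dy)$. Write
$e^a$ for the sum of its divided powers, $\iota$ for contraction, and $\int$
for the coefficient of a fixed generator of the top exterior power of $Q^*$.
For $\omega\in\bigwedge^\bullet R^*$ and $z\in R$ define
$$
 \Psi_\omega(z)=\int e^a\wedge
   \bigl(\mu(\cdot,z)\wedge d^*\omega-d^*\iota_z\omega\bigr).
$$
As $\mu(\cdot,dy)=-\iota_ya$, the integrand for $z=dy$ is
$-\iota_y(e^a\wedge d^*\omega)$, which has no term of top degree. So the
$\Psi_\omega$ form a submodule
$$
  \Pf(\mu)\subset\Hom(H^2,\Lambda),\qquad H^2=R/dQ.
$$
For any ring map $\Lambda\to\Lambda'$, the image of $\Pf(\mu)$ clearly
generates $\Pf(\mu\otimes\Lambda')$.

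\begin{lemma}\label{invariance}
$\Pf(\mu)$ depends only on the equivalence class of $\mu$, and is unchanged by
pull-back along a quasi-isomorphism.
\end{lemma}

\begin{proof}
Adding $b(dx,z)$ to $\mu$ adds $d^*b$ to $a$ and $-d^*\iota_zb$ to
$\mu(\cdot,z)$. This replaces $\Psi_\omega$ by $\Psi_{e^b\wedge\omega}$, which
proves the first claim.

Every two-term complex is the sum of a \emph{minimal} one, where $d$ vanishes
modulo the maximal ideal, and an identity map $\Lambda^j\to\Lambda^j$. By
homotopy invariance we may assume that $\mu$ is pulled back from the minimal
summand. For $z$ in that summand, only the terms of $\omega$ containing the
top form of $\Lambda^j$ contribute to $\Psi_\omega(z)$, so $\Pf(\mu)$ can be
computed on the minimal summand. A quasi-isomorphism induces an isomorphism of
minimal summands, and the second claim follows.
\end{proof}

\begin{lemma}\label{rankone}
Suppose $\rk Q=\rk R$.
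\begin{enumerate}
\item Over a field, $\Pf(\mu)=0$ unless $\ker d$ is a line $\Lambda x_0$. In
that case it is spanned by $\mu(x_0,\cdot)$.
\item Over a discrete valuation ring, suppose $\ker d=\Lambda x_0\ne0$, and let
$\delta$ generate the order ideal of $H^2_\tors$. Then
$\delta\mu(x_0,\cdot)\in\Pf(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $d=0$, and then it is immediate.

(2) Write $Q=\Lambda x_0\oplus Q'$ and $R=\Lambda z_0\oplus R'$ with
$dQ'\subset R'$, and let $\omega$ be the top form of $R'$. The coordinate dual
to $x_0$ occurs only in $\mu(\cdot,z)$, so
$\Psi_\omega(z)=\pm\det(d|_{Q'})\mu(x_0,z)$.
\end{proof}

\begin{lemma}\label{triangular}
Suppose $Q=Q_1\oplus Q_0\oplus Q_2$ and $R=R_1\oplus R_0\oplus R_2$, with
$$
  dQ_1\subset R_1,\qquad dQ_0\subset R_1\oplus R_0,\qquad
  \rk Q_1=\rk R_1,\qquad\rk Q_2=\rk R_2.
$$
Let $d_i:Q_i\to R_i$ be the diagonal blocks. Assume that on
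$(Q_1\oplus Q_0)\times(R_1\oplus R_0)$ the form $\mu$ is pulled back from a
form $\mu_0$ on $Q_0\to R_0$.
\begin{enumerate}
\item Every $\Psi\in\Pf(\mu)$ maps $R_1\oplus R_0$ into $\det(d_1)\Lambda$.
\item If $\mu$ is perfect on $Q_1\times R_2$, then for every
$\Psi^0\in\Pf(\mu_0)$ some $\Psi\in\Pf(\mu)$ agrees with $\det(d_2)\Psi^0$ on
$R_1\oplus R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in R_1\oplus R_0$. Then $\mu(\cdot,z)$ vanishes on $Q_1$, and $a$
vanishes on $Q_1\times(Q_1\oplus Q_0)$.

(1) For $x\in Q_1$ we have $a(y,x)=\mu(y,d_1x)$. So the whole integrand is a
pull-back along $d_1\oplus1\oplus1:Q\to R_1\oplus Q_0\oplus Q_2$.

(2) Take $\omega\in\bigwedge^\bullet R_0^*$. The coordinates of $Q_1$ now occur
only in the block of $a$ on $Q_1\times Q_2$, which is $\mu(x,d_2y)$. A term of
top degree takes all of them from this block, and thereby uses up the
coordinates of $Q_2$. Hence $\Psi_\omega(z)$ is $\det(d_2)\Psi^0_\omega(z)$ times
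a fixed unit.
\end{proof}

\section{Selmer complexes over ring class fields}\label{ssel}

We now attach a two-term complex with a form to each ring class field.
In \S\S\ref{ssel}--\ref{sglue} we assume that all $\sha(A/H_\fn)$ are finite.
We also fix a polarisation of $A/K$, principal if $g=1$, and a totally real
field $F$ with $\O_F\subset\End_KA$ on which the Rosati involution is trivial.
The case $F=\Q$ suffices for Theorems \ref{imain} and \ref{iexact}. For an
embedding $\sigma:F\to\bar\Q$, let $r(\chi,\sigma)$ be the dimension of the
$(\chi,\sigma)$-eigenspace of $A(H_\infty)\otimes\bar\Q$.

Fix $\sigma$, a prime $p$, an embedding $\bar\Q\subset\bar\Q_p$, and a level
$\fN\in\cN$. Let $L/\Q_p$ be a sufficiently large finite extension, with
integers $\O$ and residue field $k$. Up to enlarging $L$, the lattices and the
auxiliary prime below are chosen independently of $\fN$.

\subsection{Coefficients}

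Let $T_0=T_pA\otimes_{\O_F\otimes\Z_p,\sigma}\O$. The polarisation gives an
alternating $L(1)$-valued pairing $e$ on $T_0\otimes L$. If it is perfect on
$T_0$, put $T=T_0$. This holds for almost all $p$, and for all $p$ if $g=1$.
Otherwise take a maximal Galois stable lattice $T_1$ on which $e$ is integral.
Then $\pi T_1^\vee\subset T_1$ for a uniformiser $\pi$, so
$T=T_1+\sqrt\pi\,T_1^\vee$ is self-dual over $\O[\sqrt\pi]$. Enlarge $L$, and
rescale $T$ and $e$ so that $T\supset T_0$.

For $\fm|\fN$ put $\Lambda_\fm=\O[G_\fm]$ and
$J=\Lambda_\fm u_1\oplus\Lambda_\fm u_2$. Let $\tau$ swap $u_1$ and $u_2$, and
let $\gamma\in G_\fm$ multiply them by $[\gamma]^{-1}$ and $[\gamma]$. The
module $\T=\T_\fm=T\otimes J$ has the perfect alternating equivariant pairing
$$
 \langle x_1u_1+x_2u_2,\;y_1u_1+y_2u_2\rangle=e(x_1,y_2)+e(x_2,y_1)
   \in\Lambda_\fm(1).
$$
Modulo $2$ it is the bilinear form of the Galois invariant quadratic form
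$\nu(x_1u_1+x_2u_2)=e(x_1,x_2)$. By Shapiro's lemma
$H^1(K,\T_\fm)=H^1(H_\fm,T)$. Base change to $\Lambda_\fd$ is corestriction.
Base change along a character $\chi$, followed by restriction to $H_\fm$, is
$\sum_\gamma\chi(\gamma)^{-1}\gamma$.

Fix, independently of $p$, two primes outside $S_0$ that split in $M$ and have
different residue characteristics. Let $\fa$ be one of them that is prime to
$p$, and put $\T_\fa^+=T\otimes\Lambda_\fm u_1$. Let
$$
 \cG=\{\fl\mid\fN:\ \fl\ne\fa,\text{ and either }\fl\nmid p,\text{ or }
      g=1\text{ and }\fl\text{ is ordinary}\}.
$$
For $\fl\in\cG$ choose a $\Gamma_\fl$-stable Lagrangian direct summand
$T_\fl^+\subset T$ with unramified quotient. If $\fl\nmid p$ it exists because
Frobenius lies in a Borel subgroup of the group of symplectic similitudes. If
$\fl|p$ it is given by the formal group. Put $\T_\fl^+=T_\fl^+\otimes J$ and
$\T_\fl^-=\T/\T_\fl^+$. Both $\langle\,,\rangle$ and $\nu$ vanish on every
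$\T_v^+$.

\subsection{Local conditions}

Let $v|p$, and suppose $H_\fm/M$ is at most tamely ramified above $v$. If $v$
is good and $T=T_0$, take the pro-$p$ completion of $A(H_\fm\otimes_KK_v)$.
Otherwise take the subgroup of points that reduce to zero modulo $p^2$ on the
N\'eron model of $A/K_v$. Let $\cK_\fm$ be the tensor product of this group
with $\O$ over $\O_F\otimes\Z_p$.

The $p$-subgroups of $G_\fm$ act through unramified extensions, so $\cK_\fm$ is
cohomologically trivial. In the first case this is Lang's theorem. In the
second it follows from the logarithm and the normal basis theorem, which also
show that $\cK_\fm$ is torsion-free. In particular the trace maps
$\cK_\fm\to\cK_\fd$ are onto.

Let $Z_\fm$ be the module of pairs consisting of a $1$-cocycle of $\Gamma_v$ in
$\T$ and an element of $\cK_\fm$ with the same class. It is an extension of
$\cK_\fm$ by $\T$. It is torsion-free (in the first case because the Kummer map
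is injective) and cohomologically trivial, hence projective. The map
$Z_\fm\otimes\Lambda_\fd\to Z_\fd$ is onto, and comparing ranks shows that it
is an isomorphism.

Let $S$ consist of $S_0$ and the primes dividing $p\fa\fN$. For $v\in S$ define
a complex $U_v$ with a map to $C(\Gamma_v,\T_\fm)$ as follows.
\begin{itemize}
\item[(a)] If $v|\infty$, take $H^0(K_v,\T)$ in degree $0$.
\item[(b)] If $v\in S_0$ is finite and $v\nmid p$, take $0$.
\item[(c)] If $v=\fa$, or if $v\in\cG$ and $v|\fm$, take $C(\Gamma_v,\T_v^+)$.
\item[(d)] At the other $v\nmid p$, take $C(\Gamma_v/I_v,\T)$.
\item[(e)] At the other $v|p$, take $\T\to Z_\fm$ in degrees $0,1$.
\end{itemize}
The module in (a) is a direct summand of $\T$ and commutes with base change,
since a complex conjugation either acts trivially on $J$ or swaps its two
lines. In (e) the ramification is tame because $v^2\nmid\fm$.

Let $\Gamma$ be the Galois group of the maximal extension of $K$ unramified
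outside $S$. It is convenient to make localisation surjective on cochains. So
let $X$ be the nerve of the profinite category with objects $*$ and $v\in S$,
whose only morphisms are $\End(*)=\Gamma$, $\End(v)=\Gamma_v$ and
$\Hom(v,*)=\Gamma$. It deformation retracts onto the nerve of $\Gamma$, so
$C(X,\T)$ computes $H^*(\Gamma,\T)$. The restriction
$C(X,\T)\to\bigoplus_vC(\Gamma_v,\T)$ is termwise split surjective, and its
kernel computes the compactly supported cohomology $H_c^*(\T)$. (In degrees
$\ge2$ this is the same as the version with Tate cohomology at infinity.)
Define
$$
 D_\fm=C(X,\T_\fm)\times_{\bigoplus_vC(\Gamma_v,\T_\fm)}\bigoplus\nolimits_vU_v.
$$
Below, $D$ denotes $D_\fm$ or its base change to some $\Lambda_\fd$ or, along a
character, to $\O$. We write $\Lambda$ and $\T$ for the corresponding ring and
module, and $\bar\T=\T\otimes k$.

\begin{lemma}\label{twoterm}
$D$ is homotopy equivalent to a two-term complex.
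\end{lemma}

\begin{proof}
Work over a local factor of $\Lambda$. The cohomology of $D\otimes k$ is finite
and lies in degrees $0$ to $3$. Its $H^0$ is contained in
$H^0(\Gamma,\bar\T)\cap\bar\T_\fa^+$, which is zero because $\tau$ swaps the
lines of $J$. By duality, the vanishing of this intersection also says that
$H^2(K_\fa,\bar\T_\fa^+)\to H^3_c(\bar\T)$ is onto. So $H^3(D\otimes k)=0$.

The terms of $D$ are completions of free modules. Lift a complement of the
cocycles in $D^i\otimes k$ to a direct summand $W^i\subset D^i$. Then
$\bigoplus_i(W^i\oplus dW^i)$ is a contractible, termwise split subcomplex, and
the quotient by it is a two-term complex.
\end{proof}

\subsection{The form}

Let $C_\flat\subset C(X,\Z_p(1))$ consist of the cochains whose restriction to
$\Gamma_v$ is zero for $v\in S_0$ and for $v|p$, and is inflated from
$\Gamma_v/I_v$ for the other $v$. Then $H^3(C_\flat)=H^3_c(\Z_p(1))=\Z_p$. The
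cocycles are saturated in $C_\flat^3$ and $\Z_p$ is pure-injective, so this
isomorphism extends to a linear map $\tr:C^3_\flat\to\Z_p$. We extend scalars
without changing the notation. If a $2$-cochain $y$ is a cocycle at some
finite places and satisfies the conditions defining $C_\flat$ at the others,
then, with the appropriate choice of sign,
\begin{equation}\label{stokes}
  \tr(dy)=\sum\nolimits_v\inv_v(y),
\end{equation}
the sum being over the former places. Cup products of elements of $D$ lie in
$C_\flat$ as soon as one factor has degree $2$.

\begin{proposition}\label{form}
A chain map from a two-term complex $Q\to R$ to $D$ determines an equivalence
class of forms $\mu$, with $\mu(x,z)=\tr(x\cup z)-b(dx,z)$ for a bilinear form
$b$ on $R$. This class is compatible with pull-back and base change, and
depends only on the homotopy class of the map.
\end{proposition}

\begin{proof}
Write $x_{01}$, $z_{012}$ and so on for the values of cochains on the faces of
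a simplex, transported to a common vertex. For a cocycle $z\in D^2$ put
$$
 \theta(z)=\tr\bigl(\langle z_{013},z_{123}\rangle
                   +\langle z_{012},z_{023}\rangle\bigr).
$$
Applying $\nu$ to the identity $z_{013}+z_{123}=z_{012}+z_{023}$ shows that the
cochain in brackets is $d(\nu\circ z)$ modulo $2$. As $\nu\circ z$ lies in
$C_\flat\otimes\Lambda/2$, we get $\theta(z)\in2\Lambda$. So there is a
bilinear form $b$ on $R$ with $2b(z,z)=\theta(z)$, unique up to an alternating
form.

Now let $x\in D^1$ and $z=dx$. The coboundary of
$\langle x_{02},z_{012}\rangle\in C^2_\flat$ is
$$
 \langle z_{013}-x_{01},z_{123}\rangle+\langle x_{23}-z_{023},z_{012}\rangle.
$$
Hence $\theta(z)=\tr(x\cup z)+\tr(z\cup x)$. The last two terms differ by
$\tr d(x\cup x)$. By \eqref{stokes} this is a sum of invariants at the places of
type (e), and these vanish because Kummer classes are isotropic and $\Lambda$
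is torsion-free. So $\tr(x\cup dx)=b(dx,dx)$, and $\mu$ is a form.

Compatibility with pull-back and base change is clear. A homotopy has
components $Q\to D^0$ and $R\to D^1$. The first has no effect, as
$\tr(dw\cup z)=\tr d(w\cup z)=0$ for $w\in D^0$. Two maps that differ by the
second factor through homotopic maps to a single two-term complex
$Q\oplus R\to R\oplus R$ over $D$, so they give equivalent forms.
\end{proof}

By Lemmas \ref{invariance} and \ref{twoterm}, we obtain a well-defined module
$\Pf(D)$ of functionals on $H^2(D)$. Restrict them to $H^2_c(\T)$. Since
$\Hom(\Lambda,\Z_p)\cong\Lambda$, Poitou--Tate duality gives
$$
  \Hom_\Lambda(H^2_c(\T),\Lambda)=H^1(\Gamma,\T)/\tors.
$$
Let $Y(D)$ be the image of $\Pf(D)$ in this group. Each of our base changes
maps $Y(D)$ onto $Y(D\otimes\Lambda')$. For a cocycle $x$, the functional
$\mu(x,\cdot)$ corresponds to the class of $x$.

\begin{lemma}\label{support}
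For a character $\chi$ of $G_\fm$, both cohomology groups of
$D_\fm\otimes_\chi L$ have dimension $r(\chi,\sigma)$, and $H^1$ is the
$(\chi,\sigma)$-eigenspace of $A(H_\fm)\otimes L$. Moreover
$$
  p^{j}\,Y(D_\fm)\subset\bar A(H_\fm)\otimes\O
$$
for some $j=j_p$ that is independent of $\fm$ and $\fN$, and zero for almost
all $p$. The $\chi$-components of $Y(D_\fm)$ vanish unless $r(\chi,\sigma)=1$.
\end{lemma}

\begin{proof}
Over $L$ we have $H^0(U_v)=H^0(K_v,\T)$ and $H^1(U_v)=H^1_f(K_v,\T)$ for all
$v$, and $H^2(U_v)=0$. At finite $v\nmid p$ all these groups are zero, and at
ordinary $v|p$ of type (c) this is Greenberg's description of $H^1_f$. So $H^1$
is the Bloch--Kato Selmer group, which is the stated eigenspace because $\sha$
is finite. The Euler characteristic of $H_c^*$ is zero, while the $U_v$ above
$\infty$ and above $p$ contribute $\pm\frac12[K:\Q]\rk\T$. Hence $H^2$ has the
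same dimension.

By Lemma \ref{rankone}(1), the $\chi$-components of $Y(D_\fm)$ lie in this
eigenspace and vanish unless it is a line. Finally, $A(H_\fm)\otimes\Z_p$ is
saturated in $H^1(H_\fm,T_pA)$. So denominators arise only from $T/T_0$ and from
the idempotent of $\sigma$ in $F\otimes L$.
\end{proof}

\section{The norm relations}\label{snorm}

We compare the modules $Y(D_\fm)$ as $\fm$ varies. For each split $\fl$, lift
$\Frob_\lambda$ to $G_\infty$ once and for all, so that $t_\fl$ makes sense at
every level. For $\fl\in\cG$ put
$$
 \varepsilon_\fl=\prod\nolimits_\alpha
   \bigl(1-t_\fl\alpha^{-1}+\eta(\fl)\alpha^{-2}\bigr),
$$
where $\alpha$ runs over the eigenvalues of Frobenius on $T/T_\fl^+$. These are
units of complex absolute value $\sqrt q$, so no character vanishes on
$\varepsilon_\fl$. At levels prime to $\fl$ we have
$\varepsilon_\fl=\det(1-\Frob^{-1}|\T_\fl^-)$. For $\fl\notin\cG$ put
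$\varepsilon_\fl=1$.

\begin{proposition}\label{surgery}
Let $\fm|\fN$, $D'=D_\fN\otimes\Lambda_\fm$ and
$\varepsilon=\prod_{\fl\nmid\fm}\varepsilon_\fl$. Then
\begin{enumerate}
\item $Y(D')\subset\varepsilon\cdot H^1(\Gamma,\T_\fm)/\tors$;
\item $Y(D'\otimes_\chi\O)\supset\chi(\varepsilon)\,Y(D_\fm\otimes_\chi\O)$ for
every character $\chi$ of $G_\fm$.
\end{enumerate}
\end{proposition}

\begin{proof}
The two complexes differ only at $\Sigma=\{\fl\in\cG:\fl\nmid\fm\}$, where $D'$
has condition (c) and $D_\fm$ has a condition $U_\fl$ of type (d) or (e). We
define a subcomplex $U_\fl^\circ$ of both conditions. If $\fl\nmid p$, it is
$C(\Gamma_\fl/I_\fl,\T_\fl^+)$. If $\fl|p$, it is $\T_\fl^+\to Z^\circ$, where
$Z^\circ$ consists of the cocycles in $\T_\fl^+$ whose class comes from the
formal group. The formal group is cohomologically trivial in unramified
extensions, so $Z^\circ$ is projective. It is also saturated in the cochains,
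and therefore a direct summand.

Let $D^\circ$ be the complex with these conditions at $\Sigma$. It is termwise
split in $D_\fm$ and in $D'$. Put $B_1=D_\fm/D^\circ$ and $B_2=D'/D^\circ$.

The complex $B_1$ is quasi-isomorphic to the sum over $\Sigma$ of
$\Frob-1:\T_\fl^-\to\T_\fl^-$, in degrees $0,1$. For $\fl|p$ this holds because
the only cohomology of $U_\fl/U_\fl^\circ$ is given by the points of the reduced
curve, and is $\T_\fl^-/(\Frob-1)$. We also have
$$
 H^0(B_1\otimes k)=\bigoplus\nolimits_\fl H^0(K_\fl,\bar\T_\fl^-),
$$
as the left side is contained in the right and the dimensions agree.

The map $U_\fl^\circ\otimes k\to C(\Gamma_\fl,\bar\T_\fl^+)$ is bijective on
$H^0$ and injective on $H^1$, and $U_\fl^\circ$ has no higher cohomology. As in
Lemma \ref{twoterm}, $B_2$ is equivalent to a two-term complex. It is acyclic
over $L$, and $H^2(B_2)=\bigoplus_\fl H^2(K_\fl,\T_\fl^+)$, also after base
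change.

The triangles $B_1[-1]\to D^\circ\to D_\fm$ and $D^\circ\to D'\to B_2$ give a
two-term model of $D'$ of the shape in Lemma \ref{triangular}. Its blocks
$d_1,d_0,d_2$ represent $B_1[-1],D_\fm,B_2$, and the first two together
represent $D^\circ$. On $D^\circ$ the forms of $D'$ and $D_\fm$ are given by the
same formula. So by Proposition \ref{form}, the hypothesis of the lemma holds
after replacing $\mu$ by an equivalent form. Now $\det d_1$ is $\varepsilon$
times a unit, and $H^2_c(\T)\to H^2(D')$ factors through $H^2(D^\circ)$. This
proves (1).

For (2), make the same construction over $\O$, with $d_1$ and $d_2$ minimal.
By local duality $H^2(K_\fl,\T_\fl^+)$ has the same length as
$H^0(K_\fl,\T_\fl^-\otimes L/\O)$, so $\det d_2$ is $\chi(\varepsilon)$ times a
unit. It remains to check that $\mu$ is perfect on $Q_1\times R_2$, which we do
over $k$. An element $x$ of $Q_1\otimes k=H^0(B_1\otimes k)$ gives a cocycle in
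$D^\circ\otimes k$ cohomologous to $\pm dw$, where $w\in D_\fm^0\otimes k$ lifts
$x$. For $z\in R_2\otimes k$, \eqref{stokes} gives
$$
 \pm\mu(x,z)=\tr d(w\cup z)=\sum\nolimits_{\fl\in\Sigma}\inv_\fl(w\cup z).
$$
This is the local duality between $\bigoplus H^0(K_\fl,\bar\T_\fl^-)$ and
$\bigoplus H^2(K_\fl,\bar\T_\fl^+)=R_2\otimes k$, which is perfect.
\end{proof}

Given $y\in Y(D_\fN)$, define for $\fm|\fN$
\begin{equation}\label{zdef}
 z_\fm=p^{j_p}\Bigl(\prod\nolimits_{\fl\nmid\fm}\varepsilon_\fl\Bigr)^{-1}
   \Tr_{H_\fN/H_\fm}y.
\end{equation}
By Proposition \ref{surgery}(1) and the proof of Lemma \ref{support}, $z_\fm$
lies in $\bar A(H_\fm)\otimes\O$. By construction, the trace of $z_{\fm\fl}$ to
$H_\fm$ is $\varepsilon_\fl z_\fm$ if $\fl\nmid\fm$, and $z_\fm$ if $\fl|\fm$.
Define $z_\chi$ in the same way as $P_\chi$.

\begin{lemma}\label{convert}
There are $P_\fm\in\bar A(H_\fm)\otimes\O$, for $\fm|\fN$, that satisfy
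{\rm(H1)} and {\rm(H2)} and have $P_\chi=\kappa_\chi z_\chi$ for all $\chi$.
Here $\kappa_\chi\ne0$ is independent of $\fN$, and for fixed $\chi$ it is a
unit for almost all $p$.
\end{lemma}

\begin{proof}
We define $c_\fl(i,j)\in\Lambda_\fN$ for $0\le j\le i\le\ord_\fl\fN$, with
$c_\fl(0,0)=1$ and
\begin{equation}\label{coeff}
 c_\fl(1,1)\,\varepsilon_\fl+c_\fl(1,0)\,(q-\eta(\fl))=h_\fl(t_\fl).
\end{equation}
If $\fl|p$ and $\fl\notin\cG$, then $q-\eta(\fl)$ is a unit, and we take
$c_\fl(1,1)=1$. Otherwise choose $\alpha_1,\dots,\alpha_g$ to be units and to
include the eigenvalues occurring in $\varepsilon_\fl$, and define $c_\fl(1,1)$
by
$$
 c_\fl(1,1)\,\varepsilon_\fl
   =\prod\nolimits_i(\alpha_i+\eta(\fl)/\alpha_i-t_\fl).
$$
The product is congruent to $h_\fl(t_\fl)$ modulo $q-\eta(\fl)$, so
\eqref{coeff} can be solved. For $g=1$ we find $c_\fl(1,0)=\alpha^{-1}$, and for
$i\ge2$ we put $c_\fl(i,i)=\alpha^{i-1}c_\fl(1,1)$ and
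$c_\fl(i,j)=\alpha^{-1}c_\fl(i-1,j)$ for $j<i$. Set
$$
 P_\fm=\sum_{\fd|\fm}u(\fm,\fd)
   \prod_\fl c_\fl(\ord_\fl\fm,\ord_\fl\fd)\cdot z_\fd.
$$

We check the relations one character at a time. Let $\chi$ have conductor
$\fc$. Then
$\sum_{\gamma\in G_\fm}\chi(\gamma)^{-1}\gamma P_\fm
=\prod_\fl f_\fl(\ord_\fl\fm)\cdot z_\chi$ for $\fc|\fm$, where
$$
 f_\fl(i)=\sum_{\ord_\fl\fc\le j\le i}
   \chi(c_\fl(i,j))\,\frac{\varphi(\fl^i)}{\varphi(\fl^j)}\,w_j.
$$
Here $w_j=\chi(\varepsilon_\fl)$ if $j>0$ and $\fl\nmid\fc$, and $w_j=1$
otherwise. For $\fl\nmid\fc$ we get $f_\fl(0)=1$ and
$f_\fl(1)=\chi(h_\fl(t_\fl))$ by \eqref{coeff}. This is (H1).

For (H2) put $\rho_i=\varphi(\fl^i)/\varphi(\fl^{i-1})$. For
$i\ge\max(1,\ord_\fl\fc)$ we have
$f_\fl(i)=C\alpha^i+\alpha^{-1}\rho_if_\fl(i-1)$, with $C$ independent of $i$.
Eliminating $C$ and using $\rho_{i+1}=q$ gives
$$
 f_\fl(i+1)=a_\fl f_\fl(i)-\rho_if_\fl(i-1),
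$$
which is the $\chi$-component of (H2). Finally,
$\kappa_\chi=\prod_{\fl|\fc}\chi(c_\fl(\ord_\fl\fc,\ord_\fl\fc))$ lies in a finite
set of non-zero algebraic numbers that does not depend on $p$.
\end{proof}

\section{From $p$-adic classes to rational points}\label{sglue}

We now let $p$ and $\sigma$ vary. Write $P_{\chi,\sigma}$ for the
$\sigma$-component of $P_\chi$. Let $\cE_\fn$ be the group of families
$P_\fm\in\bar A(H_\fm)$, $\fm|\fn$, that satisfy (H1) and (H2) and have
$P_{\chi,\sigma}=0$ unless $r(\chi,\sigma)=1$. These are linear conditions
defined over $\Q$. So $\cE_\fn$ is a lattice, and $\cE_\fn\otimes\O$ is the
module of such families with coefficients in $\O$. By the relations, a family
is determined by its components $P_{\chi,\sigma}$.

\begin{proposition}\label{bound}
Suppose $\chi$ has conductor $\fc$ and $r(\chi,\sigma)=1$. There are integers
$b_p\ge0$, almost all zero, with the following property. For every $p$ and
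every multiple $\fN\in\cN$ of $\fc$, some $P\in\cE_\fN\otimes\O$ satisfies
$$
  \O P_{\chi,\sigma}\supset p^{b_p}\,(\bar A(H_\fc)\otimes\O)^{\chi,\sigma}.
$$
\end{proposition}

\begin{proof}
Let $D=D_\fc\otimes_\chi\O$. By Lemma \ref{support}, $H^1(D)=\O x_0$ has rank
one, and $x_0$ has non-zero image in the $(\chi,\sigma)$-eigenspace. By Lemma
\ref{rankone}(2), $\delta x_0\in Y(D)$, where $\delta$ generates the order ideal
of $H^2(D)_\tors$. By Proposition \ref{surgery}(2) we can choose $y$ in
\eqref{zdef} so that $z_\chi=p^{j_p}\delta x_0$. Lemmas \ref{support} and
\ref{convert} then give $P\in\cE_\fN\otimes\O$ with
$$
  P_{\chi,\sigma}=\kappa_\chi\,p^{j_p}\,\delta\,x_0.
$$
Increasing $\fN$ only adds places with the unramified condition (d) to $D$,
which does not change it up to quasi-isomorphism (\cite{Nek} \S7.8). So this
gives a $b_p$ independent of $\fN$.

Now discard finitely many $p$, so that $\kappa_\chi$ is a unit, $j_p=0$,
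$T=T_0$, and $p$ is prime to $2$, $S_0$, $\fc$, $|G_\fc|$, the discriminant of
$F$ and $|\sha(A/H_\fc)|$. We may also assume that $A$ has no $p$-torsion over
the completions of $H_\fc$ at the finite places above $S_0$ and $\fa\fc$. At
these places both $U_v\otimes k$ and $C(\Gamma_v,\bar\T)$ are acyclic. At all
the others $H^0(U_v\otimes k)=H^0(K_v,\bar\T)$, and $H^1(U_v\otimes k)$ is the
Kummer condition. So $H^1(D\otimes k)$ is the $(\chi,\sigma)$-part of
$\Sel_p(A/H_\fc)\otimes k$, which is a line. The minimal model of $D$ is
therefore the zero map $\O\to\O$. Hence $\delta$ is a unit, and $x_0$ is
non-zero in $\Sel_p(A/H_\fc)\otimes k$, so we can take $b_p=0$.
\end{proof}

\begin{theorem}\label{exact}
There is a Heegner system on $A$ such that $P_{\chi,\sigma}\ne0$ if and only if
$r(\chi,\sigma)=1$.
\end{theorem}

\begin{proof}
Fix $\fn$, and let $N$ be $|G_\fn|$ times the discriminant of $F$. The
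idempotents of $F[G_\fn]\otimes L$ become integral when multiplied by $N$.
Apply them to the families of Proposition \ref{bound}. We find that for every
multiple $\fN$ of $\fn$, the cokernel of
$\cE_\fN\otimes\Z_p\to\cE_\fn\otimes\Z_p$ is killed by $N^2p^b$, where $b$ is
the largest $b_p$ among the pairs $(\chi,\sigma)$ of level $\fn$. For almost
all $p$ this number is a unit. So the image of $\cE_\fN$ in $\cE_\fn$ has index
bounded independently of $\fN$.

These images therefore stabilise at a subgroup $\cF_\fn\subset\cE_\fn$ of finite
index, and the maps $\cF_\fN\to\cF_\fn$ are onto. Take a cofinal sequence
$\fn_1|\fn_2|\cdots$ in $\cN$. We choose compatible elements of the
$\cF_{\fn_i}$ whose components are non-zero whenever $r(\chi,\sigma)=1$. At each
step the possible lifts form a coset of the kernel of
$\cF_{\fn_{i+1}}\to\cF_{\fn_i}$. No new component with $r(\chi,\sigma)=1$
vanishes on this kernel, as we see from Proposition \ref{bound} by projecting
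away from the characters of $G_{\fn_i}$. A coset of a lattice is not a finite
union of proper affine subspaces, so a suitable lift exists. The first
element is chosen in the same way.

This gives the system modulo torsion. An inert prime outside $S_0$ has residue
degree $1$ in $H_\infty/M$, and reducing modulo two such primes of different
residue characteristics shows that $A(H_\infty)_\tors$ is finite.
Multiplication by its order is a Galois equivariant injection
$\bar A(H_\infty)\to A(H_\infty)$, and we apply it to our system.
\end{proof}

\section{Characters of multiplicity one}\label{schar}

Theorem \ref{exact} is only useful if some multiplicity equals $1$. This is
where the parity of the rank enters.

\begin{proposition}\label{multone}
Let $A/K$ be an abelian variety with $\End_KA=\End_MA=\O_F$ for a totally real
field $F$. Suppose all $\sha(A/H_\fn)$ are finite and $\rk A/M$ is odd. Then
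for infinitely many primes $p$ there are a character $\chi$ of order $p$ and
squarefree conductor, and an embedding $\sigma$, with $r(\chi,\sigma)=1$.
\end{proposition}

\begin{proof}
By a theorem of Serre (\cite{Win} Thm.~3) there is an integer $c$ such that,
for all $p$, the image of $\Gal(\bar M/M)$ on $A[p]$ contains the $c$th powers
of all non-zero scalars. For large $p$ the module $A[p]$ is semisimple over
$M$, with endomorphism ring $\O_F/p$ (Faltings, Zarhin \cite{Zar}). Take a
large $p\equiv1\bmod2c$ that splits completely in $F$, a prime $\fp|p$, and
$V=A[\fp]$. Then $V$ is absolutely irreducible over $M$, with a perfect
alternating Weil pairing $e$.

Put $V^+=V$, $V^-=V\otimes\eta$ and $M'=M(V)$. The group $\Gal(M'/M)$ contains
the scalar $-1$ and a scalar whose square is not $1$. These are central in
$\Gal(M'/K)$, so this group has no $H^1$ with coefficients in $V^\pm$ or in
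$\mu_p\otimes\eta$.

\emph{Step 1: lowering the Selmer group.}
Write $\Sel_\fp(A/M)=\Sel^+\oplus\Sel^-$, where $\Sel^\pm\subset H^1(K,V^\pm)$
are defined by self-dual local conditions. As $p$ is large, the total
dimension is $\dim_FA(M)\otimes\Q$, which is odd.

Let $\fl\nmid p$ be a new prime outside $S_0$ that splits completely in $M'$.
Then $H^1(K_\fl,V^\pm)=V\otimes H^1(K_\fl,\F_p)=V\oplus V$, where the first
summand is the unramified subspace. The local pairing is symmetric, and the
lines in $H^1(K_\fl,\F_p)$ give the Lagrangians $W_s=\{(v,sv)\}$,
$s\in\mathbb P^1$, with $W_0$ unramified. Let $Z^\pm$ be the image at $\fl$ of
the Selmer group with no condition at $\fl$. It is Lagrangian by global
duality. Replacing $W_0$ by $W_s$ changes $\dim\Sel^\pm$ by
$$
  \dim(Z^\pm\cap W_s)-\dim(Z^\pm\cap W_0).
$$
This is even, since the $W_s$ form a connected family of Lagrangians. The
function $\dim(Z^\pm\cap W_s)$ on $\mathbb P^1(\bar\F_p)$ attains its minimum
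outside a set of at most $\dim V$ points. So some $s\ne0$ in $\F_p$ attains it
for both signs, and for this $s$ neither dimension increases.

Suppose $\dim\Sel^\epsilon\ge2$ for a sign $\epsilon$. Two independent classes
define a surjection $\Gal(\bar M/M')\to V^2$. By Chebotarev's theorem we can
choose $\fl$ so that they localise to $(v,0)$ and $(v',0)$ with $e(v,v')\ne0$.
Then the minimum for $Z^\epsilon$ is not attained at $0$. Otherwise $(v,0)$
would extend to an algebraic family $(v(s),sv(s))\in Z^\epsilon\otimes\bar\F_p$
near $s=0$, and pairing it with $(v',0)$ would give $e(v(s),v')=0$ identically.
So $\dim\Sel^\epsilon$ drops.

Repeating this, we find a non-empty finite set $\Sigma$ of such primes and
ramified characters $\xi_\fl\in H^1(K_\fl,\F_p)$, such that the Selmer groups
with the conditions $V\otimes\xi_\fl$ at $\Sigma$ have total dimension $1$.

\emph{Step 2: the character.}
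Let $S$ be the union of $S_0$, $\Sigma$ and the primes above $p$. Call
$\fl\notin S$ \emph{silent} if it splits in $M$ and Frobenius acts on $V$ as
$-1$. Then $H^1(K_\fl,V^\pm)=0$. A non-zero class in
$H^1(K,\mu_p\otimes\eta)$ stays non-zero over $M'$, so by Chebotarev's theorem
it is non-zero at some silent prime. Choose finitely many silent primes that
detect all such classes unramified outside $S$.

By Poitou--Tate duality there is $\chi\in H^1(K,\F_p\otimes\eta)$ that equals
$\xi_\fl$ at $\fl\in\Sigma$, is trivial at the rest of $S$, and is otherwise
ramified only at these silent primes. It is a character of order $p$ of
$\Gal(\bar M/M)$, tamely ramified and inverted by $\Gal(M/K)$. As $p$ is odd,
it is a ring class character, of squarefree conductor prime to $S_0$.

\emph{Step 3: the multiplicity.}
Let $W=\Ind_M^K(A[\fp^\infty]\otimes\Z_p[\zeta_p](\chi))$ and $\pi=\zeta_p-1$,
so $W[\pi]=V^+\oplus V^-$. The $\pi$-torsion of the Bloch--Kato Selmer group of
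$W$ is a Selmer group for $W[\pi]$. Its local conditions are the original ones
outside $\Sigma$, because $\chi$ is locally trivial at $S_0$ and $p$, and silent
primes contribute nothing. At $\fl\in\Sigma$ we have $H^0(K_\fl,W)=W[\pi]$, and
the condition is the image of the connecting map, namely
$W[\pi]\otimes\xi_\fl$. So this $\pi$-torsion has dimension $1$.

The Tate module of $W$ is symplectic and self-dual over $\Z_p[\zeta_p]$. By
Flach's theorem \cite{Fla}, the Selmer group of $W$ modulo its divisible part
has a perfect alternating pairing, so its $\pi$-torsion has even dimension.
Hence the Selmer group has corank $1$. As $\sha$ is finite,
$r(\chi,\sigma)=1$ for the embedding $\sigma$ given by $\fp$.
\end{proof}

\section{Root numbers and Heegner systems}\label{smain}

It remains to combine Theorem \ref{exact} with Proposition \ref{multone}.

\begin{theorem}\label{abelian}
Let $A/K$ be an abelian variety and $M/K$ a quadratic extension. Suppose all
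$\sha(A/H_\fn)$ are finite and $\rk A/M$ is odd. Then $A$ has a Heegner system
with $P_\chi\ne0$ for characters $\chi$ of infinitely many prime orders. In
particular, its points generate a group of infinite rank.
\end{theorem}

\begin{proof}
Up to $K$-isogeny, $A=B\times B'$ with $B$ simple over $K$ and of odd rank over
$M$. The groups $\sha(B/H_\fn)$ are finite. The division algebra
$F=\End_KB\otimes\Q$ acts on $B(M)\otimes\Q$, so it has odd dimension. By
Albert's classification it is a totally real field, and we may assume
$\End_KB=\O_F$. The ranks of $B$ and of its twist by $\eta$ have different
parities over $K$, so the two are not isogenous, and $\End_MB=\O_F$ as well.
Theorem \ref{exact} and Proposition \ref{multone}, whose proofs allow us to
keep the set $S_0$ of $A$, give the required system $(P^B_\fn)$ on $B$.

If $B'=0$ we are done. Otherwise all $\fn\in\cN$ are squarefree, and the
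inertia group $I\subset G_\infty$ above $\fl$ is finite. We have
$h_\fl=h_\fl^Bh_\fl^{B'}$. Put
$$
 \theta_\fl=h_\fl^{B'}(t_\fl)+N_\fl\sum\nolimits_{\gamma\in I}(1-\gamma).
$$
It acts as $h_\fl^{B'}(t_\fl)$ at levels prime to $\fl$. For a large integer
$N_\fl$, no character ramified at $\fl$ vanishes on it. So the images in $A$ of
the points $\prod_{\fl|\fn}\theta_\fl\cdot P^B_\fn$ satisfy (H1) and have the
same non-zero components.
\end{proof}

For elliptic curves we can also impose the behaviour under reflections that is
part of the definition in \cite{Dar}.

\begin{theorem}\label{main}
Let $E/K$ be an elliptic curve and $M/K$ a quadratic extension. Suppose
$\sha(E)$ is finite over $M(E[2])$ and over every $H_\fn$. If $w(E/M)=-1$, then
$E$ has a Heegner system whose points generate a group of infinite rank and
satisfy
$$
  \tau P_\fn=-w(E/K)\,P_\fn.
$$
\end{theorem}

\begin{proof}
By Theorem \ref{parity}, $\rk E/M$ is odd. Let $P$ be the system of Theorem
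\ref{abelian}, and $\chi_1,\chi_2,\dots$ characters of distinct odd prime
orders with $P_{\chi_i}\ne0$. Choose $\gamma\in G_\infty$ with
$\chi_i(\gamma)\ne1$ for all $i$, and put $w=w(E/K)$.

The relations (H1) and (H2) are preserved by $\Gal(H_\infty/K)$. So
$(1-w\tau)P$ and $(1-w\tau)\gamma P$ are Heegner systems on which $\tau$ acts as
$-w$. Their components at $\chi=\chi_i$ are
$$
 P_\chi-w\tau P_{\chi^{-1}}\qquad\text{and}\qquad
 \chi(\gamma)P_\chi-w\chi(\gamma)^{-1}\tau P_{\chi^{-1}}.
$$
As $\chi(\gamma)^2\ne1$, these are not both zero. Hence one of the two systems
has infinitely many non-zero components.
\end{proof}

\end{document}
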